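# Convex hulls from emptiness queries: optimal bounds in every dimension and for every number of rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We approximate the convex hull of an unknown point set in $[0,1]^d$ using $q$ range-emptiness queries. For adaptive halfspace queries, the optimal error is $\Theta(q^{-2/(d-1)})$ in every fixed dimension, and a deterministic algorithm attains it in $O(\log\log q)$ rounds. This closes the logarithmic gap in the planar theorem of Schibler, Xue and Zhu and extends it to all dimensions. We also determine, up to a constant factor, the optimal error for every number of rounds, both for randomized halfspace queries and for deterministic box queries.

## 1. Introduction

Let $P\subset[0,1]^d$ be an unknown finite nonempty set, and let $K=\operatorname{conv}P$. A query names a closed range and learns whether it meets $P$. The *error* of an output $C$ is the volume of the symmetric difference $C\oplus K$. A *$k$-round* algorithm submits its queries in at most $k$ batches, each depending on the earlier answers.

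Throughout, $d\ge2$, and all implied constants depend only on $d$. In particular, they do not depend on $k$.

### Previous results

Schibler, Xue and Zhu [SXZ] proved the following bounds on the optimal deterministic error with $q$ queries.

| Ranges | One round | Unlimited rounds |
|---|---|---|
| Axis-parallel boxes | $\Theta(q^{-1/d})$ | $\Theta(q^{-1/(d-1)})$ |
| Halfplanes ($d=2$) | $\Theta(q^{-1/2})$ | $\Omega(q^{-2})$ and $\widetilde O(q^{-2})$ |

Their adaptive halfplane algorithm uses $O(\varepsilon^{-1/2}\log^2(1/\varepsilon))$ queries for error $\varepsilon$.

Cornelissen, Apers and Gribling [CAG] approximate a convex body with $\widetilde O(\varepsilon^{-(d-1)/2})$ membership queries, and show that this is optimal up to logarithmic factors. By polarity, their upper bound also applies to halfspace queries when $K$ contains a known ball of constant radius. In the plane, the sandwich algorithm [Ro] has error $O(q^{-2})$, but its oracle returns real numbers rather than single bits.

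### New results

**Theorem 1.** For $0<\varepsilon\le1/4$, a deterministic algorithm finds a polytope $C\supseteq K$ within Hausdorff distance $\varepsilon$ of $K$, using $O(\varepsilon^{-(d-1)/2})$ halfspace queries in $O(\log\log(1/\varepsilon))$ rounds. The optimal error with $q$ adaptive halfspace queries is $\Theta(q^{-2/(d-1)})$, for both deterministic and randomized algorithms.

A randomized algorithm must meet its error bound with probability at least $2/3$ on every input. Put
$$m=d-1,\qquad \rho=\frac2{d+1},\qquad a_k=\frac{2}{d-1}-\frac{d+1}{d(d-1)}\,\rho^{k-1}.$$

**Theorem 2.** For all $q\ge2$ and $k\ge1$, the optimal error of a randomized $k$-round algorithm with $q$ halfspace queries in total is $\Theta(q^{-a_k})$. A deterministic $k$-round algorithm achieves error $O\big(q^{-a_k}(\log q)^{a_k-1/d}\big)$.

Here $a_1=1/d$ and $a_2=2/d$. In the plane the exponents are $\frac12,1,\frac43,\frac{14}9,\dots\to2$. Error $O(q^{-2/(d-1)})$ requires $\log_{(d+1)/2}\log q-O(1)$ rounds, so the number of rounds in Theorem 1 also has optimal order.

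**Theorem 3.** For all $q\ge2$ and $k\ge1$, the optimal error of a deterministic $k$-round algorithm with $q$ box queries in total is $\Theta(q^{-a'_k})$, where $a'_k=(1-d^{-k})/(d-1)$.

These theorems contain all four entries of the table. Theorem 1 also removes the logarithmic factors from the approximation bound of [CAG] for well-rounded bodies (Section 4.1).

Two limitations remain. For intermediate $k$, the *deterministic* halfspace bound is tight only up to the displayed logarithmic factor. Also, we count only queries and rounds, and do not analyze running time.

### Credit for the methods

Lemma 6 is a functional version of the Macbeath-region coverings of [BL, AFM]. Its counting argument pairs a region with its polar, as in [AAFM]. Querying only those samples whose answers cannot be inferred is the selective sampling of [CAL]. The rate $n^{-\rho}$ in Lemma 7 is familiar from random polytopes [BL, BS].

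The lower bound for unlimited rounds is the classical independent-caps argument [Du, CAG]. The lower bound in Theorem 3 iterates the diagonal-hyperplane argument of [SXZ]. The new contributions are the upper bound without logarithms and the tradeoffs between rounds and queries.

### Standard facts

We write $|S|$ for the volume of a set, $S^\circ$ for its polar, and $d_H$ for Hausdorff distance. A *body* is a nonempty compact convex subset of $[0,1]^d$.

- **Steiner.** Bodies at Hausdorff distance $\varepsilon$ have symmetric difference of volume $O(\varepsilon)$.
- **John.** If $S=-S\subset\mathbb R^m$ is compact, convex and full-dimensional, some centered parallelotope $\Pi$ satisfies $\Pi\subseteq S\subseteq m\Pi$. In particular, $|S||S^\circ|=\Omega(1)$.
- **Minkowski.** If $W\subset\mathbb R^m$ is compact, convex and full-dimensional with centroid $0$, then $-W\subseteq mW$.
- **Nets [HW].** For a probability measure and a family of bounded VC dimension, a sample of size $O(\delta^{-1}\log(2/\delta))$ meets every member of measure at least $\delta$, with probability at least $2/3$.

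## 2. Charts and frames

Let $\sigma_K(u)=\max_{z\in K}\langle u,z\rangle$ and $Q=[-1,1]^m$. We use $2d$ *charts*. In each chart, $u(x)\in\mathbb R^d$ is obtained from $x\in\mathbb R^m$ by inserting a fixed sign $\pm1$ at a fixed position. Define the convex function
$$F_K(x)=\sigma_K(u(x))+|x|^2 .$$
Identify $(x,t)\in\mathbb R^m\times\mathbb R$ with the halfspace $\{z:\langle u(x),z\rangle\ge t-|x|^2\}$. Querying it tells us whether $F_K(x)\ge t$. Every halfspace appears in some chart with $x\in Q$.

Recall that $d_H(K,K')=\max_{|u|=1}|\sigma_K(u)-\sigma_{K'}(u)|$. Hence, if $|F_K-F_{K'}|\le\varepsilon$ on $Q$ in every chart, then $d_H(K,K')\le\varepsilon$. Conversely, $|F_K-F_{K'}|=O(d_H(K,K'))$ on any fixed bounded set.

A *frame* $(A,\ell,h)$ consists of an invertible affine map $A$ of $\mathbb R^m$, an affine function $\ell$, and a *height* $h>0$. It defines coordinates
$$\Phi(y,s)=(Ay,\ \ell(Ay)+hs).$$

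- The frame *fits* $F$ if $|F-\ell|\le h$ on $A(3Q)$.
- Its *core* is $A(Q)$, and its *window* is $\Phi([-2,2]^d)$.
- A set $X$ of queries is *$\eta$-dense* in the frame if $\Phi^{-1}(X)$ meets every closed axis-parallel cube of side $\eta$ in $[-2,2]^d$.

**Lemma 4.** Suppose a frame of height $h$ fits $F_K$, and $X$ is $\eta$-dense in it, with $\eta\le1/4$. If a body $K'$ gives the same answers as $K$ on $X$, then $|F_{K'}-F_K|\le16\eta h$ on the core.

*Proof.* Work in the frame coordinates, with $g=(F_K-\ell)\circ A/h$ and $g'=(F_{K'}-\ell)\circ A/h$. Both are convex. Since $|g|\le1$ on $3Q$, the function $g$ is $2$-Lipschitz on $2Q$ in the maximum norm.

Let $y\in\frac32Q$. Consider the $2^m$ cubes $B$ of side $\eta$ having $y$ as a vertex. Each set $B\times[g(y)+3\eta,g(y)+4\eta]$ contains a query $(y',s)$. This query lies strictly above the graph of $g$, so $g'(y')\le s\le g(y)+4\eta$. There is one such $y'$ in each closed orthant at $y$, so $y$ lies in their convex hull. Thus $g'\le g+4\eta$ on $\frac32Q$.

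Now let $y\in Q$. A query in $(y+[0,\eta]^m)\times[g(y)-4\eta,g(y)-3\eta]$ lies strictly below the graph of $g$. It gives a point $y'$ with $g'(y')\ge g(y)-4\eta$. Write $y'=(1-2\eta)y+2\eta y''$. Then $\|y''-y\|_\infty\le1/2$, so $g'(y'')\le g(y'')+4\eta\le g(y)+2$. Convexity gives
$$-4\eta\le(1-2\eta)\big(g'(y)-g(y)\big)+4\eta .$$
Hence $g'(y)\ge g(y)-16\eta$. ∎

A *frame cover* is a finite family of frames whose cores cover $Q$ in every chart. Its *$\varepsilon$-cost* is $\sum_j(1+h_j/\varepsilon)^d$, where the $h_j$ are the heights.

**Lemma 5.** Given a frame cover whose frames fit $F_K$, one round of queries finds a polytope $C$ with $K\subseteq C\subseteq[0,1]^d$ and $d_H(C,K)\le\varepsilon$. The number of queries is at most a constant times the $\varepsilon$-cost.

*Proof.* In frame $j$, query an $\eta_j$-dense grid with $\eta_j=\min(1/4,\varepsilon/(16h_j))$. By Lemma 4, every body consistent with the answers is within $\varepsilon$ of $K$.

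Let $C$ be the intersection of $[0,1]^d$ with the closed complements of the halfspaces reported empty. For $0\le\lambda<1$, the body $(1-\lambda)K+\lambda C$ contains $K$ and misses those halfspaces, so it is consistent. Let $\lambda\to1$. ∎

## 3. A covering lemma

Fix a body $K$ and a chart, and write $F=F_K$. Define
$$D(x,y)=F(x+y)+F(x-y)-2F(x),\qquad S(x,h)=\{y:D(x,y)\le h\}.$$
The function $D(x,\cdot)$ is even and convex, and
$$2|y|^2\le D(x,y)\le2|y|^2+2\sqrt m\,|y|.\tag{1}$$
So $S(x,h)$ is symmetric, compact, convex and full-dimensional. By convexity,
$$S(x,h)\subseteq S(x,\lambda h)\subseteq\lambda S(x,h)\qquad(\lambda\ge1).\tag{2}$$
If $\ell$ is an affine function supporting $F$ at $x$, then
$$0\le(F-\ell)(x+y)\le D(x,y).\tag{3}$$

By John's theorem, choose a linear map $M$ with $M(3Q)\subseteq S(x,h)\subseteq mM(3Q)$, and put $Ay=x+My$. We call $(A,\ell,h)$ the *standard frame at $(x,h)$*. It fits $F$ by (3), its window has volume $\Theta(h|S(x,h)|)$, and
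$$A(Q/3)\supseteq x+\tfrac1{9m}S(x,h).\tag{4}$$

Fix $\alpha\in\{0,1\}$ and $0<v\le1$. By (2), the function $V(x,h)=h|S(x,h)|^\alpha$ is continuous in $h$, and
$$V(x,\lambda h)\ge\lambda V(x,h)\qquad(\lambda\ge1).\tag{5}$$
Let $h_x$ be the unique solution of $V(x,h_x)=v$, and put $S_x=S(x,h_x)$. By (1), both $h_x$ and the diameter of $S_x$ are $O(1)$. For fixed $v$, the volumes $|S_x|$ are bounded away from zero.

**Lemma 6.** There are $x_1,\dots,x_N\in Q$ such that, writing $h_j=h_{x_j}$ and $S_j=S_{x_j}$, the sets $x_j+\frac1{9m}S_j$ cover $Q$, and:

- if $\alpha=0$, then $N=O(v^{-m/2})$;
- if $\alpha=1$, then $N=O(v^{-(1-\rho)})$ and $\sum_jh_j^d=O(v)$.

*Proof.* **Step 1: nearby sets are comparable.** Let $S=S(x,h)$. For $y,z\in S/2$, (3) gives $D(x+z,y)\le2h$. By (2), it follows that $S\subseteq4S(x+z,h)$. If moreover $z\in S/8$, then $-z\in S(x+z,h)/2$. The same argument at $x+z$ then gives $S(x+z,h)\subseteq4S$.

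Now let $x'\in x+S_x/8$. The two inclusions show that $V(x',h_x)/v\in[4^{-m},4^m]$. By (5), $h_{x'}/h_x\in[4^{-m},4^m]$. Using (2) again,
$$S_{x'}\subseteq4^dS_x\quad\text{and}\quad S_x\subseteq4^dS_{x'}.\tag{6}$$

**Step 2: a maximal packing covers.** Put $\xi=1/(9m(1+16^d))$. Choose a maximal family of points $x_j\in Q$ for which the sets $x_j+\xi S_j$ are disjoint. The family is finite, and
$$\sum_j|S_j|=O(1).\tag{7}$$
For any $x\in Q$, the set $x+\xi S_x$ meets some $x_j+\xi S_j$. Applying (6) twice at a common point gives $S_x\subseteq16^dS_j$. Hence $x\in x_j+\frac1{9m}S_j$.

**Step 3: a set of slopes for each $j$.** Write $(x,h,S)=(x_j,h_j,S_j)$ and let
$$W=\{p:\ F(x+z)\ge F(x)+\langle p,z\rangle-h\ \text{ for all }z\}.$$
This set is closed and convex. Taking $|z|=1$ shows that it lies in a ball of radius $O(1)$ about the origin.

Let $y\in\partial S$ and $\varphi(t)=F(x+ty)-F(x)$, so that $\varphi(1)+\varphi(-1)=h$. For $t\notin[0,1]$, convexity gives $\varphi(t)\ge t\varphi(1)$. For $t\in[0,1]$, it gives $\varphi(t)\ge-t\varphi(-1)\ge t\varphi(1)-h$.

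Thus the line $t\mapsto(x+ty,\ F(x)+t\varphi(1)-h)$ misses the interior of the epigraph of $F$. By Hahn–Banach, it lies in a hyperplane with the same property. That hyperplane is not vertical, because $F$ is finite everywhere. Its slope is a point $p\in W$ with $\langle p,y\rangle=\varphi(1)$.

Applying this also to $-y$ shows that the support function of $W-W$ is at least $h$ on $\partial S$. Therefore $W-W\supseteq hS^\circ$. If $p_0$ is the centroid of $W$, Minkowski's inclusion gives $W-W\subseteq d(W-p_0)$. So $p_0+\frac hdS^\circ\subseteq W$. Define
$$T_j=p_0+\tfrac h{2d}S^\circ,\qquad\text{so that}\quad |T_j|=\Omega(h_j^m/|S_j|).$$

Let $p\in T_j$ and $G=F-\langle p,\cdot\rangle$. Since $p+\frac h{2d}S^\circ\subseteq W$,
$$G(x_j+z)\ge G(x_j)-h_j+\frac{h_j}{2d}\|z\|_{S_j}\quad\text{for all }z,\tag{8}$$
where $\|\cdot\|_{S_j}$ is the norm with unit ball $S_j$. For $z\in S_j$ we have $G(x_j+z)+G(x_j-z)\le2G(x_j)+h_j$. Together with (8), this gives
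$$G\le G(x_j)+2h_j\quad\text{on }x_j+S_j.\tag{9}$$

**Step 4: the sets $T_j$ have bounded overlap.** Fix $p$ for which $J=\{j:p\in T_j\}$ is nonempty. Choose $i\in J$ minimizing $|S_i|$. For either value of $\alpha$, we have $h_j\le h_i$ for all $j\in J$.

For $j\in J$, (8) gives $G(x_j)\le G(x_i)+h_j$. By (9), $G\le G(x_i)+3h_i$ on $x_j+S_j$. Now (8) for the index $i$ gives
$$x_j+S_j\subseteq x_i+8dS_i .$$
The sets $x_j+\xi S_j$, $j\in J$, are disjoint and have volume at least $\xi^m|S_i|$. So $J$ has at most $(8d/\xi)^m$ elements. All $T_j$ lie in one ball of radius $O(1)$, and hence
$$\sum_jh_j^m/|S_j|=O(1).\tag{10}$$

If $\alpha=0$, then $h_j=v$. Cauchy–Schwarz applied to (7) and (10) gives $Nv^{m/2}=O(1)$.

If $\alpha=1$, then $|S_j|=v/h_j$. So $\sum h_j^{-1}=O(1/v)$ and $\sum h_j^d=O(v)$. Hölder's inequality gives
$$N\le\Big(\sum h_j^d\Big)^{\frac1{d+1}}\Big(\sum h_j^{-1}\Big)^{\frac d{d+1}}=O\big(v^{-(1-\rho)}\big).\qquad∎$$

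## 4. Algorithms for halfspace queries

### 4.1 The upper bound in Theorem 1

Suppose we know a body $C$ with $d_H(C,K)\le\delta\le\sqrt d$. In each chart, apply Lemma 6 to the *known* function $F_C$, with $\alpha=0$ and $v=\delta/\sqrt d$. By (4), the standard frames at the points $(x_j,v)$ form a frame cover of size $O(\delta^{-m/2})$.

These frames lie over a fixed bounded set, on which $|F_K-F_C|=O(\delta)$. After their heights are multiplied by a constant, they therefore fit $F_K$. By Lemma 5, one round improves the accuracy from $\delta$ to any $\delta'\le\delta$ using
$$O\big(\delta^{-m/2}(\delta/\delta')^d\big)=O\big(\delta^{(d+1)/2}/\delta'^{\,d}\big)$$
queries.

Put $t_j=2^{(5/4)^j}$ and $\delta_j=\varepsilon t_j/2$. Let $J=O(\log\log(1/\varepsilon))$ be the least index with $\delta_J\ge\sqrt d$. Start from $C=[0,1]^d$ and refine successively to accuracies $\delta_{J-1},\dots,\delta_0=\varepsilon$. Since $\frac54\cdot\frac{d+1}2\le\frac{15}{16}d$, the total number of queries is
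$$O\Big(\varepsilon^{-m/2}\sum_{j\ge0}t_{j+1}^{(d+1)/2}t_j^{-d}\Big)
=O\Big(\varepsilon^{-m/2}\sum_{j\ge0}t_j^{-d/16}\Big)=O(\varepsilon^{-m/2}).\qquad∎$$

**Consequence for membership queries.** Let $B$ be the unit ball, and let $M$ be compact and convex with $B\subseteq M\subseteq RB$. For $t>0$, we have $\sigma_{M^\circ}(u)>t$ if and only if $u/t\notin M$. For $t\le0$ and $u\ne0$, the inequality always holds. So a membership oracle for $M$ answers open-halfspace queries on $M^\circ$.

The proof above applies to arbitrary bodies. It also applies to open halfspaces, since Lemma 4 uses only queries strictly off the graph. After rescaling, it yields $M^\circ\subseteq C\subseteq(1+R\varepsilon)M^\circ$, that is, $C^\circ\subseteq M\subseteq(1+R\varepsilon)C^\circ$. For constant $R$, an $\varepsilon$-kernel of $M$ thus takes $O(\varepsilon^{-(d-1)/2})$ membership queries, compared with $\widetilde O(\varepsilon^{-(d-1)/2})$ in [CAG].

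### 4.2 What a random sample reveals

By (1) and (3), one bounded set $\mathcal B\subset\mathbb R^m\times\mathbb R$, depending only on $d$, contains the window of every standard frame with $x\in Q$ and $h|S(x,h)|\le1$.

Let $\mu$ be the distribution of the halfspace $\{z:\langle u,z\rangle\ge t\}$, where $u$ is uniform on the unit sphere and $t$ is uniform in $[-T,T]$. On its support, its density in a chart is proportional to $|u(x)|^{-d-1}$. Choose the constant $T$ large enough. Then this density is $O(1)$ everywhere and $\Omega(1)$ on $\mathcal B$.

For a finite set $X$ of halfspaces, consider all bodies $K'$ that give the same answers as $K$ on $X$.

- Let $U(X)$ be the set of halfspaces on which two such bodies disagree.
- Call a frame *certified* if it fits $F_{K'}$ for every such $K'$.
- Let $\operatorname{cost}_\varepsilon(X)$ be the infimum of the $\varepsilon$-costs of frame covers made of certified frames.

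All three notions are determined by the answers on $X$.

**Lemma 7.** If $X$ consists of $n\ge1$ independent samples from $\mu$, then
$$\mathbb E\,\mu(U(X))=O(n^{-\rho}),\qquad \mathbb E\operatorname{cost}_\varepsilon(X)=O\big(n^{1-\rho}+\varepsilon^{-d}/n\big).$$
Moreover, for a sufficiently small constant $c_0>0$, call $X$ an *$n$-net* if, in every chart, it meets every parallelotope in $\mathcal B$ of volume at least $c_0/n$. Every $n$-net satisfies the same bounds without expectations.

*Proof.* In each chart, apply Lemma 6 to $F_K$ with $\alpha=1$ and $v=1/n$. For each $j$ and each $\lambda\in\{1,2,4,\dots\}$ with $\lambda\le n$, consider the standard frame $(A,\ell,h)$ at $(x_j,h)$, where $h|S(x_j,h)|=\lambda/n$. By (5), $h_j\le h\le\lambda h_j$.

Divide its window into a grid of $128^d$ equal parallelotopes. Each has volume and $\mu$-measure $\Omega(\lambda/n)$. Call $\lambda$ *good for $j$* if $X$ meets all of them. This fails with probability $O(e^{-\Omega(\lambda)})$.

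If $\lambda$ is good, then $X$ is $\frac1{16}$-dense in the frame. By Lemma 4, every consistent $K'$ satisfies $|F_{K'}-\ell|\le2h$ on $A(Q)$. So the frame $(A(\cdot/3),\ell,2h)$ is certified.

Let $\lambda_j$ be the least good value. Using (4), we obtain a certified frame with
$$\text{core}\supseteq x_j+\tfrac1{9m}S_j,\qquad\text{height }O(\lambda_jh_j),\qquad\text{window volume }O(\lambda_j/n).\tag{11}$$

If no value is good, let $\lambda_j$ be the least power of two exceeding $n$. Use the *trivial frame*: $A$ is a dilation by a large constant, $\ell=0$, and the height is a large constant. This frame is always certified. It also satisfies (11), because $h_j=1/(n|S_j|)=\Omega(1/n)$.

The tail bound gives $\mathbb E\lambda_j^d=O(1)$. The frames (11) form a frame cover, whose expected cost is
$$O\Big(N+\varepsilon^{-d}\sum_jh_j^d\Big)=O\big(n^{1-\rho}+\varepsilon^{-d}/n\big).$$

If $(x,t)\in U(X)$ and $x$ lies in the core of a certified frame, then $(x,t)$ lies in that frame's window. Hence $\mathbb E\,\mu(U(X))=O(N/n)=O(n^{-\rho})$.

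For an $n$-net, every $\lambda_j$ equals $1$, and the same estimates hold deterministically. ∎

### 4.3 The upper bounds in Theorem 2

We may assume that $q$ is large. We may also assume $k=O(\log\log q)$, since otherwise Theorem 1 applies. Put
$$b_i=\frac{1-\rho^i}{1-\rho},\qquad n_i=\lceil2^{i-k}q^{b_i}\rceil\qquad(0\le i<k).$$
Then $b_i=1+\rho b_{i-1}$ and $da_k=1+b_{k-1}$. Let $X_0=\varnothing$. Using trivial frames, it satisfies the bounds of Lemma 7 with $n=n_0=1$.

In round $i<k$, draw a new sample $X_i$ of size $n_i$, and query only $X_i\cap U(X_{i-1})$. The other answers on $X_i$ follow from those on $X_{i-1}$. By induction, we know all answers on $X_i$. By independence and Lemma 7, the expected number of queries in round $i$ is
$$O(n_in_{i-1}^{-\rho})=O\big(1+2^{-(1-\rho)(k-i)}q\big).$$
These numbers sum to $O(q)$.

In round $k$, put $\varepsilon=q^{-a_k}$. Choose a certified frame cover of cost at most $2\operatorname{cost}_\varepsilon(X_{k-1})$, and apply Lemma 5. Since $n_{k-1}=\Theta(q^{b_{k-1}})$, the expected number of queries is
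$$O\big(q^{1-\rho^{k-1}}+q^{da_k-b_{k-1}}\big)=O(q).$$

The output is always within Hausdorff distance $\varepsilon$ of $K$. To enforce the budget, run the algorithm with $q$ replaced by a small constant multiple of $q$, and abort rather than exceed $q$ queries. By Markov's inequality, it finishes with probability at least $2/3$. Since $a_k\le2$, the error changes by only a constant factor.

For the deterministic algorithm, replace $q$ by $q/\log q$ in the definition of $n_i$. A sample of size $O(n_i\log q)$ is an $n_i$-net with probability at least $2/3$. With probability at least $2/3$, it has $O(n_in_{i-1}^{-\rho}\log q)$ members in the known set $U(X_{i-1})$. So a set with both properties exists, and we take it as $X_i$.

The first $k-1$ rounds then use $O(q)$ queries. So does the last round, if $\varepsilon^{-d}=q(q/\log q)^{b_{k-1}}$. This choice is $\varepsilon=q^{-a_k}(\log q)^{a_k-1/d}$. ∎

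## 5. Lower bounds for halfspace queries

We construct a random compact set $P$ on which each deterministic algorithm has large error with probability at least $3/8$. Section 5.4 passes to randomized algorithms and finite sets.

### 5.1 The instances

We work in $[0,1]^m\times[-m,1]$, which is affinely equivalent to the unit cube. The set $P$ always contains the bottom corners $\{0,1\}^m\times\{-m\}$. They fix the answer to every query $\{z:\langle u,z\rangle\ge t\}$ with $u_d\le0$, so we ignore such queries.

A *site* $(p,\phi)$, of *height* $\phi$, denotes the point $(p,\phi-|p|^2/2)$. Its *score at $x\in\mathbb R^m$* is $\phi-|p-x|^2/2$. Every remaining query has the form
$$\{(p,y):\ y+\langle x,p\rangle-|x|^2/2\ge t\}.$$
In this section we denote this query by $(x,t)$. It asks whether some site has score at least $t$ at $x$.

**The tree.** Fix a depth $L\ge0$ and put $\gamma_i=2^{i-L-5}$ for $0\le i\le L$. Then $\sum\gamma_i<1/16$. Fix side lengths satisfying
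$$r_0=1,\qquad r_{i+1}\le\gamma_ir_i,\tag{12}$$
and put $w_i=(\gamma_ir_i)^2/4$. Then $w_{i+1}/w_i=4(r_{i+1}/r_i)^2\le1/2$.

The nodes at level $i$ are closed cubes of side $r_i$, and the root is $[0,1]^m$. The *inner cube* of a level-$i$ node is the concentric cube of side $(1-2\gamma_i)r_i$. For $i<L$, the node's children form a grid of $\lfloor(1-2\gamma_i)r_i/r_{i+1}\rfloor^m$ cubes inside its inner cube. The number $N_i$ of level-$i$ nodes satisfies
$$1\ge N_ir_i^m\ge\prod_{j<i}(1-3\gamma_j)^m\ge2^{-m}.\tag{13}$$

**The sites.** All random choices below are independent. Let $H_{\rm root}$ be uniform in $[0,1/2]$. Each level-$i$ node $c$ has a variable $\theta_c$, uniform in $[0,w_i]$. Each child $c'$ of $c$ has $H_{c'}=H_c+\theta_c$. For every node $c$, the set $P$ contains its *floor*, consisting of the sites $(p,H_c)$ with $p\in c$.

Write $w=w_L$ and $s=\sqrt w=r_L/64$, and fix $0<\varepsilon\le w/2$. Each leaf $c$ has two further variables: a fair bit $\beta_c$, and a point $z_c$ uniform in the cube of side $s$ concentric with $c$. Add to $P$:

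- the $2m$ *rim* sites $(z_c\pm se_l,\ H_c+\theta_c+w/2)$, for $1\le l\le m$;
- the *apex* site $(z_c,\ H_c+\theta_c+\varepsilon)$, if $\beta_c=1$.

The *contents* of a node $c$ are the floors of its proper descendants, together with the rims and apexes of the leaves in its subtree. These are the only sites that depend on the variables $\theta,z,\beta$ of that subtree. If $c$ has level $i$, its contents lie over its inner cube and have heights in $[H_c,H_c+2w_i]$.

A query $(x,t)$ *touches* a level-$i$ node $c$ if
$$x\in\operatorname{int}c\quad\text{and}\quad H_c<t\le H_c+2w_i .$$
A query that touches a node also touches its parent.

**Lemma 8.** If $x\notin\operatorname{int}c$, every site in the contents of $c$ has score at $x$ at most that of some site in the floor of $c$. If a query does not touch $c$, deleting the contents of $c$ does not change its answer.

*Proof.* Let $(p,\phi)$ be in the contents. The segment from $p$ to $x$ meets $\partial c$ at a point $p'$ with $|p-p'|\ge\gamma_ir_i$. Thus $|p-x|^2\ge|p'-x|^2+4w_i$. Since $\phi\le H_c+2w_i$, the site $(p',H_c)$ scores at least as much as $(p,\phi)$.

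This also proves the second statement when $x\notin\operatorname{int}c$. If $x\in\operatorname{int}c$ and $t\le H_c$, the query contains the floor site $(x,H_c)$. If $t>H_c+2w_i$, it contains no site of the contents. ∎

For a leaf $c$, let $\Delta_c$ be the convex hull of its rim and its apex, whether or not the apex is present. These sets lie over the interiors of distinct leaves, so they are disjoint.

**Lemma 9.** All $\Delta_c$ have the same volume, which is $\Theta(\varepsilon/N_L)$. If $\beta_c=1$, then $\Delta_c\subseteq K$. If $\beta_c=0$, then $|\Delta_c\cap K|=0$.

*Proof.* The rim lies in the hyperplane of points whose score at $z_c$ is $H_c+\theta_c$. The apex is at vertical distance $\varepsilon$ above this hyperplane. So $|\Delta_c|=\frac\varepsilon d\cdot\frac{(2s)^m}{m!}$, and (13) gives the volume estimate. The case $\beta_c=1$ is clear.

Suppose $\beta_c=0$. Apart from the rim of $c$ and the bottom corners, every site belongs to one of two groups:

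- the floors of $c$, of its ancestors, and of the siblings of these nodes;
- the contents of those siblings.

Sites in the first group have height at most $H_c$. By Lemma 8, sites in the second group also have score at most $H_c$ at $z_c$. So $K$ lies on or below the hyperplane of the rim. ∎

An output $C$ *errs on* a leaf $c$ if $|(C\oplus K)\cap\Delta_c|\ge|\Delta_c|/2$. For fixed $C$ and $\Delta_c$, this event depends only on $\beta_c$, and it occurs for at least one value of $\beta_c$. An output that errs on a constant fraction of the leaves has error $\Omega(\varepsilon)$.

### 5.2 Unlimited rounds

Take $L=1$, $r_1=q^{-1/m}/64$ and $\varepsilon=w/2$. Then (12) holds, and $N_1\ge32q$. Condition on everything except the bits.

By Hoeffding's inequality, a fixed output errs on fewer than $N_1/4$ leaves with probability at most $e^{-N_1/8}\le e^{-4q}$. A deterministic algorithm has at most $2^q$ possible outputs. Hence, with probability at least $1-2^qe^{-4q}>3/8$, its error is $\Omega(\varepsilon)=\Omega(q^{-2/m})$.

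### 5.3 At most $k$ rounds

Put $L=k-1$ and $Y=q^{\rho^L}$. Then
$$q^{-a_k}=(Y/q)^{2/m}\,Y^{-1/d}.\tag{14}$$
If $Y<2^{21m}$, Section 5.2 already gives the bound. So assume $Y\ge2^{21m}$. Set
$$\kappa=2^{-m-6},\qquad r_i^m=\kappa\gamma_i\,q^{\rho^i-1}\quad(1\le i\le L),\qquad\varepsilon=wY^{-1/d}/8 .$$
For $0\le i<L$ we have
$$(r_{i+1}/r_i)^m\le2q^{-(1-\rho)\rho^i},\qquad\text{hence}\qquad(r_{i+1}/r_i)^2\le4q^{-\rho^{i+1}},\tag{15}$$
using $2(1-\rho)/m=\rho$.

To check (12), put $j=L-i\ge1$. Since $\rho^{-j}\ge(3/2)^j\ge j$ and $1-\rho\ge1/3$, the first bound in (15) is at most
$$2Y^{-j/3}\le2^{1-7mj}\le2^{-(j+5)m}=\gamma_i^m.$$
Also $qr_L^m\le Y$ and $qr_L^m=\Theta(Y)$, including when $L=0$. By (14), $\varepsilon=\Theta(q^{-a_k})$.

Fix a deterministic $k$-round algorithm with at most $q$ queries. Call a level-$i$ node *fresh* if no query of rounds $1,\dots,i$ touches it. The root is fresh.

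**Lemma 10.** Let $c$ have level $i$. Condition on $H_{\rm root}$ and on the variables of all nodes outside the subtree of $c$. This determines whether $c$ is fresh. If $c$ is fresh, it also determines the queries of rounds $1,\dots,i+1$.

*Proof.* The conditioning determines $H_c$, and it determines the run of the algorithm on the instance with the contents of $c$ deleted. By Lemma 8 and induction on rounds, the actual run asks the same queries as this run, up to and including the first round in which a query touches $c$. ∎

**Most leaves are fresh.** Let $c$ be fresh, at level $i<L$. A child of $c$ that is not fresh must be touched in round $i+1$.

Under the conditioning of Lemma 10, the queries of that round are fixed, while $\theta_c$ is still uniform in $[0,w_i]$. A query $(x,t)$ can touch at most one child of $c$. It does so with probability at most $2w_{i+1}/w_i$, and only if $x\in\operatorname{int}c$. Each $x$ is interior to at most one level-$i$ node.

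Sum over $c$, and use (13) and (15). The expected fraction of level-$(i+1)$ nodes that are not fresh but have a fresh parent is at most
$$\frac{2q\,w_{i+1}}{w_iN_{i+1}}\le2^{m+3}\,qr_{i+1}^m\Big(\frac{r_{i+1}}{r_i}\Big)^2\le2^{m+6}\kappa\gamma_i=\gamma_i .$$
Every leaf that is not fresh lies in the subtree of such a node. Nodes on the same level have equally many leaves below them. So the expected fraction of leaves that are not fresh is at most $1/16$.

**The last round misses most apexes.** Call a leaf $c$ *hidden* if it is fresh and no query $(x,t)$ of round $k$ with $x\in\operatorname{int}c$ contains its apex position while missing its whole rim.

Put $E=H_c+\theta_c-|z_c-x|^2/2$. At $x$, the apex has score $E+\varepsilon$, and the best rim site has score $E+s\|z_c-x\|_\infty$. So the query separates the apex from the rim only if
$$E+s\|z_c-x\|_\infty<t\le E+\varepsilon .$$
This confines $z_c$ to a cube of side $2\varepsilon/s$. Given $z_c$, it confines $\theta_c$ to an interval of length $\varepsilon$. For a fixed query, the probability is therefore at most
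$$(2\varepsilon/s^2)^m\,(\varepsilon/w)=2^m(\varepsilon/w)^d.$$

Apply Lemma 10 and sum over leaves as before. The expected fraction of leaves that are fresh but not hidden is at most
$$\frac q{N_L}\,2^m(\varepsilon/w)^d\le4^mY(\varepsilon/w)^d=\frac{4^m}{8^d}\le\frac1{16}.$$

**Conclusion.** The expected fraction of hidden leaves is at least $7/8$. If $c$ is hidden, flipping $\beta_c$ changes no query and no answer, and $c$ stays hidden. So, given that $c$ is hidden, the output errs on $c$ with probability at least $1/2$.

The expected fraction of leaves on which the output errs is thus at least $7/16$. Consequently this fraction is at least $1/16$ with probability at least $3/8$. In that event the error is $\Omega(\varepsilon)=\Omega(q^{-a_k})$.

### 5.4 Randomized algorithms and finite sets

Replace each floor by an increasing sequence of finite subsets with dense union. This gives finite sets $P_n\subseteq P$ converging to $P$ in Hausdorff distance.

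Fix the algorithm's random choices. Its decision tree has finitely many queries. Changing $H_{\rm root}$ shifts the maximum score at every $x$ by the same amount. So, almost surely, no query $(x,t)$ of the tree has $t$ exactly equal to the maximum score at $x$. The runs on $P_n$ and $P$ then agree for all large $n$. Also $|K\setminus\operatorname{conv}P_n|\to0$.

Average over the algorithm's choices and apply Fatou's lemma. For some $n$, with probability greater than $1/3$, the error on $P_n$ is at least half the bound proved above. The same then holds for some fixed finite instance. This completes the proofs of Theorems 1 and 2. ∎

## 6. Box queries: proof of Theorem 3

Put $a'_0=0$. Note that $da'_i=1+a'_{i-1}$ and $a'_i-a'_{i-1}=d^{-i}$.

**Upper bound.** For $x\in Q$, define
$$g(x)=\max_{p\in P}\min(p_1-x_1,\dots,p_m-x_m,p_d).$$
Then $|g|\le1$, and $g$ is $1$-Lipschitz in the maximum norm. We have $g(x)\ge t$ if and only if $P$ meets the orthant $(x,0)+t\mathbf 1+\mathbb R_+^d$. This can be tested by one box query.

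Each point $(x,0)+g(x)\mathbf 1$ is dominated coordinatewise by a point of $P$. Conversely, each $p\in P$ is dominated by such a point: take $x_l=p_l-p_d$. Hence
$$\sigma_K(u)=\max_{x\in Q}\langle u,(x,0)+g(x)\mathbf 1\rangle\qquad(u\in\mathbb R^d_+).$$
Treat all $2^d$ reflections of the cube in parallel. Knowing their functions $g$ within $\delta$ determines $K$ within Hausdorff distance $O(\delta)$.

If $g$ is known within $\delta$, one round determines it within any $\delta'\le\delta$. It suffices to test $O(\delta/\delta')$ thresholds at each of $O(\delta'^{-m})$ grid points.

Use the accuracies $\delta_i=\min(1,2^{k-i}q^{-a'_i})$, skipping rounds with $\delta_i=1$. Round $i$ costs $O(\delta_{i-1}\delta_i^{-d})=O(2^{-m(k-i)}q)$. The total is $O(q)$, and the final accuracy is $q^{-a'_k}$. Rescaling $q$ by a constant gives the bound.

**Lower bound.** First suppose $q^{d^{-k}}\ge2$. Put $\kappa=2^{-d-3}$, $w_0=1/2$, and $w_i=\kappa2^{i-k}q^{-a'_i}$ for $1\le i\le k$. This sequence is nonincreasing. Let $\tau(z)=z_1+\dots+z_d$.

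An adversary maintains nested intervals $I_i=(t_i,t_i+w_i]$, starting with $I_0=(1/2,1]$, and a *forbidden* set, initially empty. It clips each query to the unit cube and considers its lower corner $b$.

In round $i$, by the pigeonhole principle, it chooses $I_i\subseteq I_{i-1}$ containing $\tau(b)$ for at most $2qw_i/w_{i-1}$ queries of that round. It answers as follows.

- If $\tau(b)>t_i$, it forbids $b+\mathbb R^d_+$ and answers "empty".
- If $\tau(b)\le t_i$ and $b$ is forbidden, it answers "empty".
- Otherwise, it puts $b$ into $P$ and answers "nonempty".

Every box declared empty is entirely forbidden. No point of $P$ is ever forbidden, since the $t_i$ are nondecreasing.

For $t\in\{t_k,t_k+w_k\}$, consider the simplex $\Sigma_t=\{z\ge0:\tau(z)=t\}\subset[0,1]^d$. An orthant forbidden in round $i$ meets $\Sigma_t$ only if $\tau(b)\in I_i$. It then covers at most a fraction $(2w_i)^m$ of $\Sigma_t$. So the forbidden fraction of $\Sigma_t$ is at most
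$$\sum_{i=1}^k2^dq\,\frac{w_i^d}{w_{i-1}}\le2^{d+1}\sum_{i=1}^k(\kappa2^{i-k})^m\le\frac12 .$$

Add to $P$ finitely many unforbidden points of $\Sigma_{t_k}$ whose hull covers at least a quarter of that simplex. Let $P'$ be $P$ together with one unforbidden point of $\Sigma_{t_k+w_k}$. Both sets are consistent with all answers.

The hull of $P$ lies in $\{\tau\le t_k\}$. The hull of $P'$ contains a pyramid of volume $\Omega(w_k)$ on the other side of that hyperplane. So the error on one of the two sets is $\Omega(w_k)=\Omega(q^{-a'_k})$.

Finally, if $q^{d^{-k}}<2$, then $q^{-a'_k}=\Theta(q^{-1/m})$. Use the same adversary with the fixed interval $(1/2,1/2+w]$ in every round, where $w=q^{-1/m}/4$. The forbidden fraction is at most $q(2w)^m\le1/2$, and the error is $\Omega(w)$. ∎
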